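# Random-reference echo verification: purification without a first-order noise floor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echo verification and virtual distillation have reduced errors in pair-correlated electron simulations by one to two orders of magnitude. Both leave a bias that is first order in the noise and need not shrink with system size. We remove this bias by interfering the echo with a uniformly random reference state, using one ancilla and no noise characterization. For any $N$-qubit circuit with $\Lambda=O(\log N)$ expected Pauli faults spread over the register, we prove that the remaining bias is $O(\Lambda^2/N)$, including faults in the added gates and in readout. For depolarizing ansatz gates, the exponent of the sampling cost is at most $3/5$ of that of virtual channel purification or probabilistic error cancellation. A nested version with $M$ passes reduces the effective error rate from $p$ to $O(p^M)$, even when its own check gates suffer depolarizing noise. For the Richardson-Gaudin model at fixed circuit fidelity, four passes give an absolute energy bias of $O(N^{-4})$.

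---

Simulating chemistry without fault tolerance requires error mitigation that stays accurate as circuits grow. O'Brien *et al.* [1] tested echo verification (EV) [2,3] and virtual distillation (VD) [4,5] on seniority-zero models with up to 20 qubits. They estimated that a 50-qubit simulation would need 25 times lower error rates to keep the circuit fidelity fixed. They left open how the mitigated error scales with system size and error rate, and in particular whether the energy error falls with system size at fixed fidelity.

The obstacle to such a guarantee is the noise floor, or coherent mismatch [4–6]. State purification converges to the dominant eigenvector of the noisy state, and even stochastic noise moves this eigenvector at first order. Adding copies or combining EV with VD [7] does not help.

The closest earlier remedy is virtual channel purification (VCP), due to Liu, Zhang, Fei and Cai [8]. It runs the circuit on additional, maximally mixed registers between controlled-SWAP layers. If the accumulated noise is a Pauli channel with probabilities $q(E)$, then $M$ copies replace it by one with probabilities proportional to $q(E)^M$. VCP needs at least $2N+1$ qubits, and noise in its controlled-SWAP gates leaves a new first-order error. Pauli checks [9,10] and symmetric channel verification [11] need one copy, but detect only errors that violate a known symmetry of the circuit. Local noise also acts approximately as a global rescaling in random circuits [12], but that result does not cover a fixed ansatz.

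In this work, we move the maximally mixed register of VCP into the reference branch of an echo. That branch ideally undergoes the identity, so it can check a circuit that has no symmetry. We prove that every single fault then drops out of the estimate, and we bound the effect of all multiple faults for every circuit. Unlike VCP, the protocol keeps the postselection of EV, which lowers the sampling cost.

Finally, we nest the construction to obtain the $q(E)^M$ law of VCP on $N+1$ qubits, with no floor from depolarizing noise on the added gates. The mixed reference and this law are ideas from Ref. [8], and single-ancilla virtual checks appear in Ref. [11]. To our knowledge, their realization inside an echo and the three results below are new.

## I. Methods

### A. Pair-correlated electron simulations

In the seniority-zero subspace each spatial orbital is one qubit. Up to a constant, the Richardson-Gaudin (RG) Hamiltonian of Ref. [1] is

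$$
H=-\sum_{j}\epsilon_jZ_j+\frac g2\sum_{i<j}(X_iX_j+Y_iY_j),\qquad \epsilon_j=j-\tfrac{N+1}{2}. \tag{1}
$$

The absolute values of its coefficients sum to $N^2/4+|g|N(N-1)/2$. The unitary pair-coupled-cluster (UpCCD) ansatz used there compiles to $T=3N/2$ layers of $N/2$ CZ gates.

The task is to estimate $\langle O\rangle=\langle\psi|O|\psi\rangle$ for a Pauli operator $O$ and $|\psi\rangle=U|\mathbf 0\rangle$. We use UpCCD as the example, but our bounds hold for any circuit $U$.

### B. Echo verification with a random reference

One shot, with setting $a\in\{0,1\}$, runs as follows.

1. Draw $r\in\{0,1\}^N$ uniformly. Prepare a control qubit in $|+\rangle$ and the data in $|\mathbf 0\rangle$. Apply $X^r=\bigotimes_jX_j^{r_j}$ if the control is 0, which gives $(|1\rangle|\mathbf 0\rangle+|0\rangle|r\rangle)/\sqrt2$.
2. Apply $U$, then $O^a$ if the control is 1, then $U^\dagger$.
3. Repeat the conditional flips of step 1.
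4. Measure the control in the $X$ basis and the data in the $Z$ basis. Accept if the data reads $\mathbf 0$. Record the control outcome $\pm1$ on acceptance and 0 otherwise.

We call control values 1 and 0 the *signal* and *reference* branches. Let $s_a$ be the mean recorded value. Our estimate of $\langle O\rangle$ is $s_1/s_0$, and its *bias* is $|s_1/s_0-\langle O\rangle|$.

Both settings use the same entangling gates. Write $O=V^\dagger Z_1V$. Between $V$ and $V^\dagger$, apply a CNOT from the control to qubit 1, then $e^{-ia\pi Z_1/4}$, another CNOT, and $e^{ia\pi Z_1/4}$. This is controlled-$Z_1^a$ up to a phase on the control, which we undo.

We also cycle the phase of the control, as in coherence-pathway selection in NMR [13]. Before and after each noisy operation on the control, we apply $S^k$, with $S=\mathrm{diag}(1,i)$ and a fresh random bit $k$. The total phase is undone before measurement.

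### C. Noise model

We assume independent Pauli noise, as produced by randomized compiling [14] when the noise is Markovian and independent of the single-qubit gates. The noise is unknown and may differ between $U$ and $U^\dagger$.

Step 2 consists of layers $t=1,\dots,L$. Layer $t$ applies a unitary $A_t$ on the signal branch and $B_t$ on the reference branch, where

$$
A_L\cdots A_1=U^\dagger O^aU,\qquad B_L\cdots B_1=I .
$$

Each layer is followed by Pauli channels on disjoint sets of qubits, which we call *locations*. These may include the control, and do not depend on $a$.

Step 1 is layer $0$, and steps 3 and 4 are layer $L+1$. Each has one location per data qubit $j$. This is a Pauli channel on $j$ and the control, which may depend on $r_j$. It collects the errors of the conditional flip, of idling, and of preparation or readout. Since the flip is a Clifford gate, we may place this channel after it in layer $0$ and before it in layer $L+1$.

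Let $p_\ell<1/2$ be the error probability of location $\ell$, maximized over $r_j$ where relevant. Define

$$
\Lambda=\sum_\ell p_\ell,\qquad \sigma_t=\Big(\sum_{\ell\in t}p_\ell^2\Big)^{1/2},\qquad \sigma=\sum_{t=0}^{L+1}\sigma_t. \tag{2}
$$

When the noise in each layer is spread over order $N$ comparable locations, $\sigma=O(\Lambda/\sqrt N)$.

Phase cycling eliminates bit flips of the control exactly (App. A). A channel with probabilities $q$ then acts on the coherence $\Omega$ between the two branches as

$$
\Omega\mapsto\sum_Ew(E)\,E\Omega E,\qquad w(E)=q(I\otimes E)-q(Z\otimes E), \tag{3}
$$

where $E$ runs over data Paulis. For $1\le t\le L$, let $w_t$ be the weights of layer $t$, and set

$$
f_t=w_t(I),\qquad \eta_t=\frac1{f_t}\Big(\sum_{E\ne I}w_t(E)^2\Big)^{1/2}. \tag{4}
$$

Appendix B defines the analogous quantities for layers $0$ and $L+1$. The overall attenuation $f=\prod_tf_t$ does not depend on $a$.

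## II. Bias and sampling cost

A single fault acts on the reference branch as a traceless unitary. Averaging over $r$ takes its trace, so the fault contributes nothing. Our first result controls all remaining terms.

**Result 1** (App. B). *For every circuit, $|s_a/f-\langle O^a\rangle|\le\delta$, where*

$$
\delta=\sum_{0\le t'<t\le L+1}\frac{\eta_{t'}\eta_t}{f_{t'+1}\cdots f_{t-1}}. \tag{5}
$$

*The bias is therefore at most $2\delta/(1-\delta)$ when $\delta<1$. If $\sigma^2(1+\Lambda)\le10^{-3}$, one may instead take $\delta=4.8\,\sigma^2$, and*

$$
\Big|\frac{s_1}{s_0}-\langle O\rangle\Big|\le10\,\sigma^2. \tag{6}
$$

Equation (6) contains no factor of the inverse fidelity. For spread-out noise with $\Lambda=O(\log N)$, its hypothesis holds at large $N$, and the bias is $O(\Lambda^2/N)$.

For UpCCD with all elementary error rates at most $p$, we have $\Lambda=O(pN^2)$ and $\sigma=O(pN^{3/2})$. This remains true if the conditional flips are applied one at a time. At fixed fidelity, $p=O(N^{-2})$, so every Pauli expectation value has bias $O(1/N)$ for all ansatz parameters.

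No general bound of this form holds for the methods of Ref. [1]. Let $\xi$ be the expected number of faults in one use of $U$. Appendix C gives a half-filled pair state under dephasing for which

$$
\text{bias}\ \ge\ \tfrac3{16}\big(1-e^{-4\xi}\big)\qquad\text{at every even }N. \tag{7}
$$

This holds for EV with a control qubit or a vacuum reference, and for VD with any number of copies, with or without number postselection. On the same example, Eq. (6) gives $80\xi^2/N$ at large $N$. A second example shows that the order $\sigma^2$ is tight for our protocol.

**Result 2** (App. D). *Suppose $\delta\le1/2$, and let $P_{\rm acc}$ bound the acceptance probability. Then $O(P_{\rm acc}f^{-2}\varepsilon^{-2})$ shots estimate $s_1/s_0$ to within $\varepsilon\le1$ with probability $0.9$.*

*Suppose further that $U$ and $U^\dagger$ each have $T$ layers of $N/2$ gates, with two-qubit depolarizing error probability $p$. Let $\xi=pNT/2=O(N^{1/3})$, and let $f_{\rm aux}$ be the factor of $f$ due to all other locations. Then the number of shots is*

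$$
O\big(e^{12\xi/5}\,f_{\rm aux}^{-2}\,\varepsilon^{-2}\big). \tag{8}
$$

The table compares this with earlier methods. The last column gives the leading dependence on depolarizing ansatz noise, and omits auxiliary operations for every method.

| Method | Qubits | Worst-case bias | Shot overhead |
|---|---|---|---|
| EV with a control [2,3] | $N+1$ | first order, Eq. (7) | $\le e^{2\xi}$ |
| Two-copy VD [4,5] | $2N$ | first order, Eq. (7) | $\ge e^{3.2\xi}$ |
| Two-copy VCP [8] | $2N+1$ | first order in controlled-SWAP noise | $e^{4\xi}$ |
| Probabilistic cancellation [15] | $N$ | set by the learned noise model | $e^{4\xi}$ |
| This work | $N+1$ | $O(\Lambda^2/N)$, all operations noisy | $\le e^{2.4\xi}$ |

Tensor-network noise inversion can reach $e^{2\xi}$ [16], but relies on a learned noise model and a classical truncation.

The constants in Eq. (6) are not optimized, and Eq. (5) is more useful at moderate size. If only the ansatz gates are noisy, with depolarizing noise, it gives

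$$
\delta\le\frac{2}{15N}\Big(\frac1F-1-\ln\frac1F\Big),\qquad F=(1-p)^{NT}. \tag{9}
$$

Consider the device projected in Ref. [1], with $N=50$, $T=75$ and $p=3\times10^{-4}$. Here $F\approx0.32$, so about two shots in three contain a fault. In this model the bias of every Pauli expectation value is nevertheless below $5.2\times10^{-3}$.

## III. Suppression to arbitrary order

The remaining bias comes from faults that cancel on the reference branch. We can restrict such cancellations by checking every layer and letting the two branches take turns.

Write $U=U_T\cdots U_1$, where each $U_t$ consists of arbitrary single-qubit gates followed by Clifford gates on disjoint pairs. For independent, uniformly random $N$-qubit Paulis $R_t$, define

$$
\tilde U=U_TR_{T-1}\cdots U_2R_1U_1R_0,\qquad \hat U=R_TU_T\cdots R_1U_1. \tag{10}
$$

For even $M$, run $M$ passes that alternate between $U$ and $U^\dagger$. Insert Paulis as follows, with fresh randomness for each pair of passes.

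- **Reference branch.** Apply a uniformly random string of $I$ and $Z$. In each pair of passes $(1,2),(3,4),\dots,(M-1,M)$, apply $\tilde U$ and then $\tilde U^\dagger$.
- **Signal branch.** Apply $U$ in pass 1. In each pair $(2,3),\dots,(M-2,M-1)$, apply $\hat U^\dagger$ and then $\hat U$. Then apply $O^a$, and $U^\dagger$ in pass $M$.

The input is $|+\rangle|\mathbf 0\rangle$, and phase cycling and measurement are as before. The branches differ only by Paulis, so the ansatz gates are never controlled. Consecutive ansatz layers are separated by one layer of controlled Paulis, which we call checks.

Ansatz gates, preparation and readout may have arbitrary local Pauli noise. For the checks we now need a stronger assumption. Each is followed by depolarizing noise on either of its qubits or on both jointly, with a strength that does not depend on which Pauli it applies, including the identity. Reference [8] likewise models its controlled-SWAP gates as followed by depolarizing noise.

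**Result 3** (App. E). *Let $U$ have $G$ locations, one for each gate pair or idle qubit in each layer. Let $q^{(i)}_\ell$ be the error distribution of location $\ell$ in pass $i$, including the preceding check noise on its qubits. Then $s_1/s_0$ is exactly the expectation value of $O$ after one run of $U$ with perfect preparation and readout, and with error distributions*

$$
\tilde q_\ell(E)\propto\prod_{i=1}^Mq_\ell^{(i)}(E). \tag{11}
$$

*If each $q_\ell^{(i)}$ has error probability at most $p$, then*

$$
\Big|\frac{s_1}{s_0}-\langle O\rangle\Big|\le2G\Big(\frac p{1-p}\Big)^M. \tag{12}
$$

For $p<1/2$ the bias falls exponentially in $M$ with no floor, although the number of noisy checks grows with $M$. The exponent of the sampling cost grows linearly in $M$.

A single control applies the checks one after another. If idling errors matter, it can be replaced by an $N$-qubit GHZ state (App. A). Each check layer then has depth one, and the protocol uses $2N$ qubits, as two-copy VD does.

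## IV. Outlook

We now return to the scaling question of Ref. [1]. For the RG model with UpCCD, both $G$ and the sum of the Hamiltonian coefficients are $O(N^2)$. Take $p=O(N^{-2})$, which keeps the sampling overhead constant at fixed $M$. The single echo then has an energy bias of $O(1/N)$ relative to the energy scale $N^2$. With parallel checks, the nested echo has absolute energy bias

$$
O(N^4p^M)=O(N^{4-2M}), \tag{13}
$$

measured from the noiseless ansatz energy. Four passes thus guarantee that this bias falls as $N^{-4}$, without noise characterization.

These results do not relax the hardware requirement of Ref. [1]. The sampling cost is still exponential in the number of faults, and nesting enlarges the exponent. The separation in Eq. (7) is also a worst-case statement. The floor of ordinary EV can be much smaller for particular states, and it enters the energy of an exact eigenstate only at second order [6]. Finally, our model excludes leakage and temporally correlated noise. Whether the improvement survives these effects is a question for experiment.

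### Data availability

No experiments or numerical simulations were performed. All numbers are evaluations of the stated formulas.

## Appendix A: Errors on the control

Write the joint state as $\sum_{b,b'}|b\rangle\langle b'|\otimes\rho_{bb'}$. Ideal gates preserve $(b,b')$, and a Pauli error either preserves both bits or flips both. The final $X$ measurement sees only blocks with $b\ne b'$. Label the blocks $(1,0)$ and $(0,1)$ by $o=+1$ and $o=-1$.

The gate $S^k$ multiplies a block by $i^{ko}$. Consider a history with label $o_m$ at the $m$th phase gate and final label $o$. Including the final correction, it acquires the factor $\prod_mi^{k_m(o_m-o)}$. This averages to zero unless every $o_m$ equals $o$.

The two constant histories are Hermitian conjugates, and each starts with weight $1/2$. On the $(1,0)$ block, the errors $I\otimes E$ and $Z\otimes E$ act as $E(\cdot)E$ with opposite signs, which gives Eq. (3). Hence

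$$
s_a=\mathrm{Re}\ \mathbb E\,\langle\mathbf 0|\Omega_{\rm final}|\mathbf 0\rangle. \tag{A1}
$$

Here $\Omega$ starts as $|\mathbf 0\rangle\langle\mathbf 0|$, gates act as $\Omega\mapsto A\Omega B^\dagger$, and noise acts by Eq. (3). At each location,

$$
w_\ell(I)\ge1-2p_\ell,\qquad \sum_{E\ne I}|w_\ell(E)|\le p_\ell,\qquad \sum_E|w_\ell(E)|\le1. \tag{A2}
$$

For a GHZ control, we measure the product of $X$ over its qubits. We cycle each qubit independently and undo the total phase on the first. The same argument forces every label on every qubit to equal the final label of the first qubit. Only $|1\cdots1\rangle\langle0\cdots0|$ and its conjugate survive, so Pauli errors confined to the control register multiply the signal by a scalar.

## Appendix B: Proof of Result 1

### 1. Orthogonality of faults

Let $d=2^N$. We work with families of operators $\Omega=(\Omega_r)_r$, with inner product $\langle\Omega,\Omega'\rangle=\mathbb E_r\mathrm{Tr}[\Omega_r^\dagger\Omega'_r]$ and norm $\|\cdot\|$.

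Put $C_t=B_t\cdots B_1$, and let $\Pi_t$ project onto the subspace of families $(|\phi\rangle\langle r|C_t^\dagger)_r$ with $|\phi\rangle$ independent of $r$. Since $C_L=I$, we have $\Pi_L=\Pi_0$. The unitary $W_t:\Omega\mapsto A_t\Omega B_t^\dagger$ satisfies $\Pi_tW_t=W_t\Pi_{t-1}$.

For two such families and Paulis $E,E'$,

$$
\langle E\Omega E,E'\Omega'E'\rangle=\langle\phi|EE'|\phi'\rangle\ \mathbb E_r\langle r|C_t^\dagger E'EC_t|r\rangle=\delta_{EE'}\langle\phi|\phi'\rangle, \tag{B1}
$$

because the average equals $\mathrm{Tr}[E'E]/d$.

Write the noise of layer $t$ as $f_t(1+D_t)$, where $D_t\Omega=f_t^{-1}\sum_{E\ne I}w_t(E)E\Omega E$. The map $D_t$ is self-adjoint, so Eq. (B1) gives

$$
\Pi_tD_t\Pi_t=0,\qquad \|D_t\Pi_t\|=\|\Pi_tD_t\|=\eta_t. \tag{B2}
$$

### 2. The first and last layers

After layer 0, the family is a tensor product over qubits, with factors

$$
\alpha_j(r_j)\,|0\rangle\langle r_j|+\beta_j(r_j)\,|1\rangle\langle r_j\oplus1|,\qquad 1-2p_j\le\alpha_j\le1,\quad|\beta_j|\le p_j. \tag{B3}
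$$

Let $\bar\alpha_j$ be the mean of $\alpha_j$ over $r_j$. Subtracting $\bar\alpha_j|0\rangle\langle r_j|$ leaves a remainder that is orthogonal to every family $(|\phi\rangle\langle r_j|)_{r_j}$ and has squared norm at most $2p_j^2$.

Set $f_0=\prod_j\bar\alpha_j$ and $x_0=(|\mathbf 0\rangle\langle r|)_r$. Expanding the tensor product shows that the family equals $f_0(x_0+u_0)$, where

$$
\Pi_0u_0=0,\qquad \eta_0^2:=\|u_0\|^2\le\prod_j\big(1+2p_j^2/\bar\alpha_j^2\big)-1. \tag{B4}
$$

The maps in Eq. (3) are self-adjoint. Layer $L+1$ therefore takes the inner product with a family of the same form, $f_{L+1}(x_0+u')$. Here $\Pi_0u'=0$, and $\eta_{L+1}:=\|u'\|$ obeys the analogue of Eq. (B4).

### 3. The general bound

Let $x_t=W_tx_{t-1}$ be the ideal family, a unit vector in the range of $\Pi_t$. Write the noisy family after layer $t$ as $f_0\cdots f_t\,(x_t+u_t)$. Then

$$
u_t=(1+D_t)W_tu_{t-1}+D_tx_t. \tag{B5}
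$$

Applying $\Pi_t$ and using Eq. (B2) gives

$$
\|\Pi_tu_t\|\le\|\Pi_{t-1}u_{t-1}\|+\eta_t\|u_{t-1}\|.
$$

By Eq. (A1), $s_a/f=\mathrm{Re}\langle x_0+u',x_L+u_L\rangle$. We have $\langle x_0,x_L\rangle=\langle O^a\rangle$ and $\langle u',x_L\rangle=0$. Therefore

$$
|s_a/f-\langle O^a\rangle|\le\|\Pi_Lu_L\|+\eta_{L+1}\|u_L\|\le\sum_{t=1}^{L+1}\eta_t\|u_{t-1}\|. \tag{B6}
$$

Equation (A2) implies $\|1+D_t\|\le1/f_t$, so $\|u_t\|\le\eta_t+\|u_{t-1}\|/f_t$. Iterating this in Eq. (B6) proves Eq. (5). The bound $2\delta/(1-\delta)$ on the ratio follows from $|\langle O\rangle|\le1$.

### 4. Removing the fidelity factors

Assume $0<\sigma^2(1+\Lambda)\le10^{-3}$. We show that $\|u_t\|\le3\sigma$ for all $t$. The reason is that $u_t$ cannot concentrate on the rare Paulis where $D_t$ is large.

Put $\tilde p_\ell=p_\ell/(1-2p_\ell)$. Since $p_\ell\le\sigma$, we have $\tilde p_\ell^2\le1.14\,p_\ell^2$ and $f\ge e^{-2.2\Lambda}$.

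Define a second norm,

$$
\|\Omega\|_*=\sup_{\|Q\|_{\rm op}\le1}\Big(d\ \mathbb E_r\big|\mathrm{Tr}[Q\Omega_r]\big|^2\Big)^{1/2}.
$$

It is invariant under left and right multiplication by fixed unitaries. By Eq. (A2), the noise in layers $1,\dots,L$ cannot increase it.

For any bit string $b$, the family $(|b\rangle\langle b\oplus r|)_r$ has $*$-norm 1. By Eq. (B3), its coefficient after layer 0 is at most $\prod_jp_j^{b_j}$ in absolute value, for every $r$. The family after layer 0 thus has $*$-norm at most $\prod_j(1+p_j)\le e^\Lambda$. It follows that

$$
\|u_t\|_*\le1+e^\Lambda/f\le2e^{3.2\Lambda}. \tag{B7}
$$

Each Pauli $P$ is an eigenvector of $D_t$, with real eigenvalue $D_t(P)$. Let $m(P)=d\,\mathbb E_r|\mathrm{Tr}[P\Omega_r]|^2$. For uniformly random $P$, we have $\mathbb E_P\,m=\|\Omega\|^2$, and $m\le\|\Omega\|_*^2$ pointwise. Applying Hölder's inequality to $\|D_t\Omega\|^2=\mathbb E_P[D_t(P)^2m(P)]$ gives, for $k\ge1$,

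$$
\|D_t\Omega\|\le\|\Omega\|^{1-1/k}\,\|\Omega\|_*^{1/k}\,|D_t|_{2k}. \tag{B8}
$$

Here $|\cdot|_{2k}$ is the $L^{2k}$ norm over $P$.

Locations in a layer are disjoint, so $1+D_t(P)=\prod_\ell(1+y_\ell)$. The $y_\ell$ are independent, have mean zero, and satisfy $|y_\ell|\le\tilde p_\ell$.

We use the martingale inequality of Ref. [17], following Ref. [18]. It states that if $\mathbb E[h'|h]=0$ and $k\ge1$, then

$$
|h+h'|_{2k}^2\le|h|_{2k}^2+(2k-1)|h'|_{2k}^2.
$$

Let $h_i$ be the product of the first $i$ factors, and put $c_i=(2k-1)\tilde p_i^2$. The inequality gives

$$
|h_i|_{2k}^2\le(1+c_i)|h_{i-1}|_{2k}^2,\qquad |h_i-1|_{2k}^2\le|h_{i-1}-1|_{2k}^2+c_i|h_{i-1}|_{2k}^2.
$$

Summing the second relation and using the first, we obtain

$$
|D_t|_{2k}^2\le\prod_i(1+c_i)-1\le e^{2.28k\sigma_t^2}-1. \tag{B9}
$$

The case $k=1$, together with Eq. (B4), gives $\eta_t\le1.6\,\sigma_t$ for every layer.

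Now choose $k=3.2\Lambda+\ln(1/\sigma)\ge1$. The hypothesis gives $k\sigma^2\le0.0067$, so $|D_t|_{2k}\le1.6\sqrt k\,\sigma_t$. Equation (B7) gives $\|u_t\|_*\le3\sigma e^k$. If $\|u_{t-1}\|\le3\sigma$, then Eqs. (B5) and (B8) yield

$$
\|u_t\|\le\|u_{t-1}\|+1.6\,\sigma_t+3e\sigma\cdot1.6\sqrt k\,\sigma_t\le\|u_{t-1}\|+3\sigma_t .
$$

Since $\|u_0\|\le1.6\,\sigma_0$, induction gives $\|u_t\|\le3(\sigma_0+\dots+\sigma_t)\le3\sigma$. The right side of Eq. (B6) is then at most $4.8\,\sigma^2$, which proves Eq. (6). ∎

### 5. Depolarizing ansatz noise

Put $n=N/2$, $v=p/(1-p)$ and $z=1/f_t=(1+v)^n$. For each noisy layer,

$$
\eta_t^2=(1+v^2/15)^n-1\le\frac1{15n}\sum_{j\ge1}\binom nj^2v^{2j}\le\frac{(z-1)^2}{15n},
$$

where we used $15^j\binom nj\ge15n$ for $1\le j\le n$. Summing Eq. (5) over the $2T$ noisy layers gives

$$
\delta\le\frac{z^{2T}-1-2T(z-1)}{15n}.
$$

Equation (9) follows from $z^{2T}=1/F$ and $z-1\ge\ln z$.

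## Appendix C: Two solvable examples

### 1. The floor of state purification

Let $U$ prepare

$$
|\psi\rangle=\tfrac{\sqrt3}2|0101\cdots\rangle+\tfrac12|1010\cdots\rangle
$$

without noise and then idle for $T$ layers. In each idle layer, every even-numbered qubit suffers a $Z$ error with probability $p$. The inverse circuit has the same noise. Take $O=Z_1$, so that $\langle O\rangle=1/2$. Here $\xi=pNT/2$, and we put $\mu=(1-2p)^{NT/2}\le e^{-2\xi}$.

The noisy state $\rho$ stays in the span of the two strings, so number postselection has no effect. Its Bloch vector is $(\mu\sqrt3/2,\,0,\,1/2)$. Two-copy VD and controlled EV both return

$$
\frac{\mathrm{Tr}[\rho^2O]}{\mathrm{Tr}[\rho^2]}=\frac4{5+3\mu^2}=\frac12+\frac{3(1-\mu^2)}{2(5+3\mu^2)}.
$$

Further copies lengthen the Bloch vector without turning it, which increases the bias.

With a vacuum reference, each half of the echo multiplies the first string by $\mu$ and leaves the second unchanged. The estimate is

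$$
\frac{3\mu^2-1}{3\mu^2+1}=\frac12-\frac{3(1-\mu^2)}{2(1+3\mu^2)}.
$$

Both biases are at least $3(1-\mu^2)/16$, which proves Eq. (7). In this example $\sigma^2=8\xi^2/N$.

### 2. Tightness of Eq. (6)

Prepare $|+\rangle^{\otimes N}$, dephase every qubit for $T$ layers in each half, and take $O=X^{\otimes N}$. The net error probability per qubit in each half is $\kappa=[1-(1-2p)^T]/2$. The reference amplitude vanishes unless both halves have the same net error, so

$$
\frac{s_1}{s_0}=\left[\frac{(1-\kappa)^2-\kappa^2}{(1-\kappa)^2+\kappa^2}\right]^N .
$$

Here $\sigma=2Tp\sqrt N$, and the bias is $(1+o(1))\,\sigma^2/2$ as $\sigma\to0$.

## Appendix D: Proof of Result 2

The recorded value has second moment at most $P_{\rm acc}$. Since $\delta\le1/2$, we have $s_0\ge f/2$ and $|s_1/s_0|\le3$. It therefore suffices to estimate each $s_a$ to within a small constant times $f\varepsilon$. Chebyshev's inequality gives the first claim.

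To bound $P_{\rm acc}$, we first bound the purity after $T$ depolarizing layers separated by arbitrary unitaries. Put $n=N/2$ and $e^{-\gamma}=1-16p/15$. Let $\Phi_j$ replace pair $j$ by the maximally mixed state. The $\Phi_j$ are commuting orthogonal projectors in the Hilbert-Schmidt inner product. One noise layer is

$$
\mathcal D=e^{-\gamma(n-J)},\qquad J=\sum_j\Phi_j .
$$

For any state $\rho$ and any set $\mathcal S$ of pairs,

$$
\Big\langle\rho,\prod_{j\in\mathcal S}\Phi_j\rho\Big\rangle=4^{-|\mathcal S|}\,\mathrm{Tr}[(\mathrm{Tr}_{\mathcal S}\rho)^2]\le4^{-|\mathcal S|}.
$$

For $\lambda\ge0$, expand $e^{\lambda J}=\prod_j[1+(e^\lambda-1)\Phi_j]$. This gives

$$
\langle\rho,e^{\lambda J}\rho\rangle\le\Big(\tfrac34+\tfrac14e^\lambda\Big)^n\le e^{n\lambda/4+n\lambda^2/8},
$$

where the last step is Hoeffding's lemma. For $k\ge1$, Hölder's inequality then yields

$$
\mathrm{Tr}[(\mathcal D\rho)^2]\le e^{-2\gamma n}(\mathrm{Tr}\rho^2)^{1-1/k}\langle\rho,e^{2k\gamma J}\rho\rangle^{1/k}\le(\mathrm{Tr}\rho^2)^{1-1/k}\,e^{-\frac32\gamma n(1-k\gamma/3)}.
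$$

Let $\theta=\sqrt{\gamma T}=O(\sqrt{\xi/N})$, which is below 1 for large $N$. Choose $k=T/\theta$, so that $k\gamma=\theta$. Iterate the inequality $T$ times, using $\sum_{i<T}(1-1/k)^i\ge T(1-\theta/2)$ and $\gamma nT\ge16\xi/15$. The result is

$$
\mathrm{Tr}\rho_T^2\le\exp\!\big[-\tfrac85(1-\theta)\xi\big]. \tag{D1}
$$

Acceptance depends only on the diagonal blocks of the control, which behaves there as a classical bit. Condition on its initial value, on $r$, and on all auxiliary faults. The acceptance probability is then $\mathrm{Tr}[\bar\rho\rho]$. Here $\rho$ is the state after the first half, and $\bar\rho$ is $|\mathbf 0\rangle\langle\mathbf 0|$ evolved by the adjoint of the second half. Both obey Eq. (D1), so the Cauchy-Schwarz inequality gives

$$
P_{\rm acc}\le\exp\!\big[-\tfrac85(1-\theta)\xi\big].
$$

Finally, $f^{-2}=f_{\rm aux}^{-2}\,e^{4\xi+O(p\xi)}$. Both $\theta\xi$ and $p\xi$ are $O(1)$ when $\xi=O(N^{1/3})$, which proves Eq. (8). ∎

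Equation (D1) also gives the VD entry of the table, since the overhead of that estimator is $(\mathrm{Tr}\rho^2)^{-2}$.

## Appendix E: Proof of Result 3

We start from Eq. (A1). Depolarizing noise on the control, or jointly on the control and a data qubit, has $w(E)=0$ for $E\ne I$. It contributes a positive scalar.

Depolarizing noise on a data qubit commutes with single-qubit gates, and Clifford gates map Pauli noise to Pauli noise. All data noise between two consecutive check layers can therefore be collected into one Pauli error $E_t^{(i)}$. This error acts just after $U_t$ in an odd pass $i$, and just before $U_t^\dagger$ in an even pass. Its distribution is $q_t^{(i)}=\bigotimes_{\ell\in t}q_\ell^{(i)}$, and it is independent of the random Paulis and of $a$.

Fix all these errors. We average over the random Paulis using $\mathbb E_R[RQR]=(\mathrm{Tr}\,Q/d)\,I$.

For odd $i$, the reference branch in passes $i$ and $i+1$ has the innermost factor

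$$
R_{T-1}U_T^\dagger E_T^{(i+1)}E_T^{(i)}U_TR_{T-1}.
$$

Its average is $I$ if the two errors agree and 0 otherwise. If they agree, the next factor has the same form with $T$ replaced by $T-1$. Working outward, the pair of passes averages to $I$ if $E_t^{(i)}=E_t^{(i+1)}$ for every $t$, and to 0 otherwise.

For even $i<M$, the signal branch in passes $i$ and $i+1$ has the innermost factor

$$
R_1E_1^{(i+1)}U_1U_1^\dagger E_1^{(i)}R_1 .
$$

The same argument gives the same constraint.

Different pairs use independent Paulis, so their averages factorize. Together they force $E_t^{(1)}=\dots=E_t^{(M)}=:E_t$ for every $t$. The reference branch then undergoes only its initial $Z$ string. The signal branch undergoes $U_E^\dagger O^aU_E$, where $U_E=E_TU_T\cdots E_1U_1$.

The noisy input state is diagonal in the computational basis. The random $Z$ string multiplies it on the right and averages to $|\mathbf 0\rangle\langle\mathbf 0|$, so only its error-free component survives. The noisy acceptance operator, including the noise after the last check, is also diagonal. Only its $|\mathbf 0\rangle\langle\mathbf 0|$ entry contributes. Hence

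$$
s_a=c\sum_{E_1,\dots,E_T}\ \prod_{t=1}^T\prod_{i=1}^Mq_t^{(i)}(E_t)\ \langle\mathbf 0|U_E^\dagger O^aU_E|\mathbf 0\rangle, \tag{E1}
$$

with $c>0$ independent of $a$. Dividing $s_1$ by $s_0$ normalizes the weights. They factorize over locations, which proves Eq. (11).

At each location,

$$
1-\tilde q_\ell(I)\le\frac{\sum_{E\ne I}\prod_iq_\ell^{(i)}(E)}{\prod_iq_\ell^{(i)}(I)}\le\Big(\frac p{1-p}\Big)^M .
$$

By the union bound, the effective circuit has a fault with probability at most $G[p/(1-p)]^M$. A fault changes the expectation value of $O$ by at most 2, which proves Eq. (12). ∎

All terms of Eq. (E1) are nonnegative for $a=0$. Thus $s_0\ge\prod(1-2p_\ell)$, with the product taken over all physical locations in the $M$ passes, and $O(s_0^{-2}\varepsilon^{-2})$ shots suffice.
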